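# Large deviations of $\mathrm{SLE}_{0+}$ in Hölder norms and in the natural parameterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large deviation principles (LDPs) for full chordal, radial, and multichordal $\mathrm{SLE}_{0+}$ curves jointly with their Minkowski content. The rate function is the Loewner energy, under the constraint that the content equal arc length. This improves the known LDPs, which hold in the uniform metric, in two ways. First, the topology is given by Hölder norms of any exponent below one, with both endpoints included. It controls the $p$-variation for every $p>1$, and these exponents are optimal. Second, we obtain an LDP for SLE in its natural parameterization.

The proofs rest on a two-sided derivative estimate, valid at all times and scales, and on a representation of the Minkowski content as the flux of the SLE Green's function through a horizontal line.

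## 1 Introduction

The Schramm–Loewner evolution $\mathrm{SLE}_\kappa$ is the random curve with Loewner driving function $\sqrt\kappa B$. As $\kappa\to0+$, it concentrates on a hyperbolic geodesic. The cost of following another curve is the *Loewner energy*, introduced by Friz and Shekhar [FS17] and by Wang [Wan19].

This statement has been made precise in increasingly fine topologies. Wang [Wan19] treated left and right passage events, Peltola and Wang [PW24] the Hausdorff metric, and Guskov [Gus23] locally uniform convergence in capacity time. Abuzaid and Peltola [AP25] proved the LDP for full chordal, radial, and multichordal curves in the uniform metric. Other variants have been treated as well: curves with a force point in [Kru24], and curves with a common endpoint in [AHP24, AHP26, CHW26]. To our knowledge, none of these results goes beyond uniform convergence.

Uniform convergence gives no information on length. Curves of finite energy are rectifiable, whereas $\mathrm{SLE}_\kappa$ has dimension $d=1+\kappa/8$. The substitute for its length is the $d$-dimensional Minkowski content [LS11, LR15]. This *natural parameterization* is the one obtained by counting steps in lattice models [LV21]. The content is not continuous in any Hölder norm, and estimates of its tails such as [Zha26] concern a fixed $\kappa$.

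We prove the following.

- The LDP for full chordal and radial SLE holds in Hölder norms of optimal range, jointly with the Minkowski content (Theorem 1.2 and Proposition 1.4).
- Consequently, it holds in $p$-variation for all $p>1$ and in the natural parameterization, where arc length appears in the limit (Corollary 1.3).
- The same improvement holds for multichordal SLE (Corollary 1.5).

### 1.1 Prelude: LDPs and Schilder's theorem

**Definition 1.1.** Random elements $X^\kappa$ of a metric space, defined for all small $\kappa>0$, satisfy an *LDP with good rate function* $I$ if the sets $\{I\le M\}$ are compact and
$$\liminf_{\kappa\to0+}\kappa\log\mathbb P[X^\kappa\in G]\ge-\inf_GI,\qquad \limsup_{\kappa\to0+}\kappa\log\mathbb P[X^\kappa\in F]\le-\inf_FI$$
for all open sets $G$ and closed sets $F$.

Let $\mathcal W$ be the space of continuous $W:[0,\infty)\to\mathbb R$ with $W_0=0$, under locally uniform convergence. Set $I(W)=\frac12\int_0^\infty\dot W_t^2\,dt$ if $W$ is absolutely continuous, and $I(W)=\infty$ otherwise.

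**Lemma A** (Schilder; [DZ, Theorems 5.2.3 and 4.6.1]). *The processes $\sqrt\kappa B$ satisfy an LDP in $\mathcal W$ with good rate function $I$.*

### 1.2 Large deviations for single-curve SLE variants

As in [AP25], distances in a general domain are measured after uniformization, so we work in the unit disk $\mathbb D$.

- In the *chordal case*, curves run from $1$ to $-1$. They are parameterized by the half-plane capacity of their preimage under $z\mapsto(2i-z)/(2i+z)$.
- In the *radial case*, curves run from $1$ to $0$. They are parameterized by logarithmic capacity.

In each case, $\mathfrak X$ denotes the set of simple such curves $\gamma:[0,\infty]\to\overline{\mathbb D}$ that meet $\partial\mathbb D$ only at endpoints. The Loewner energy is $I(\gamma)=I(W)$, where $W$ drives $\gamma$. Theorem 1.2 of [AP25] is the LDP on $\mathfrak X$ for the metric $\sup_t|\gamma(t)-\tilde\gamma(t)|$.

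The curve of zero energy is the segment $\gamma^0(t)=1-\vartheta(t)$, where
$$\vartheta(t)=\frac{2w(t)}{1+w(t)},\qquad w(t)=\begin{cases}\sqrt t&\text{(chordal)},\\ \sqrt{1-e^{-t}}&\text{(radial)}.\end{cases}$$
We measure regularity against this deterministic clock:
$$[f]_\alpha=\sup_{0\le s<t\le\infty}\frac{|f(t)-f(s)|}{(\vartheta(t)-\vartheta(s))^\alpha}.$$

A *clock* is a continuous, strictly increasing function $\Theta:[0,\infty]\to[0,\infty)$ with $\Theta_0=0$. Given a curve and a clock, put
$$\gamma^\natural(u)=\gamma\big(\Theta^{-1}(u\wedge\Theta_\infty)\big),\qquad u\ge0.$$
Let $\|\cdot\|_\alpha$ be the usual Hölder norm on $[0,\infty)$, including the supremum norm. Let $\mathcal P_\alpha$ be the set of pairs $(\gamma,\Theta)$, with $\gamma\in\mathfrak X$, for which $[\gamma]_\alpha$, $[\Theta]_\alpha$, and $\|\gamma^\natural\|_\alpha$ are finite. We give it the metric
$$\operatorname{dist}_\alpha\big((\gamma,\Theta),(\tilde\gamma,\tilde\Theta)\big)=[\gamma-\tilde\gamma]_\alpha+[\Theta-\tilde\Theta]_\alpha+\|\gamma^\natural-\tilde\gamma^\natural\|_\alpha .$$

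The natural clock of the $\mathrm{SLE}_\kappa$ curve $\gamma^\kappa$ is
$$\Theta^\kappa_t=\tfrac12\lim_{\delta\to0}\delta^{d-2}\operatorname{Area}\{p:\operatorname{dist}(p,\gamma^\kappa[0,t])\le\delta\},\qquad d=1+\tfrac\kappa8,$$
with $\Theta^\kappa_\infty=\lim_{t\to\infty}\Theta^\kappa_t$. The factor $\frac12$ makes this formula return the length of a smooth arc when $d=1$. No $\kappa$-dependent normalization is used.

**Theorem 1.2.** *Fix $\alpha\in(0,1)$, and consider either the chordal or the radial case. For all small $\kappa$, the pair $(\gamma^\kappa,\Theta^\kappa)$ lies in $\mathcal P_\alpha$ almost surely. These pairs satisfy an LDP in $(\mathcal P_\alpha,\operatorname{dist}_\alpha)$ with good rate function*
$$\mathcal I(\gamma,\Theta)=\begin{cases}I(\gamma),&\text{if }\Theta_t=\operatorname{length}(\gamma[0,t])\text{ for all }t,\\ \infty,&\text{otherwise.}\end{cases}$$

Forgetting the clock and weakening the metric gives back [AP25, Theorem 1.2]. The following consequences appear to be new even in the chordal case and on bounded time intervals.

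**Corollary 1.3.** *In both cases, the following hold.*

1. *The curves $\gamma^\kappa$ satisfy an LDP with good rate function $I$ in the $p$-variation norm on $[0,\infty]$, for every $p>1$.*
2. *They do so in the ordinary $\alpha$-Hölder norm in capacity time on $[0,\infty)$, for every $\alpha<\frac12$. One may add to it the $\alpha'$-Hölder norm on $[\delta,\infty)$, for any $\alpha'<1$ and $\delta>0$.*
3. *The naturally parameterized curves $(\gamma^\kappa)^\natural$ satisfy an LDP in $\|\cdot\|_\alpha$, for every $\alpha<1$. The good rate function is the Loewner energy on curves run at unit speed until they reach the target, and is infinite elsewhere.*
4. *The total content $\Theta^\kappa_\infty$ satisfies an LDP with good rate function $L\mapsto\inf\{I(\gamma):\operatorname{length}(\gamma)=L\}$.*

**Proposition 1.4.** *The large deviation lower bound fails for $\alpha=1$ in Theorem 1.2. In Corollary 1.3, it fails for $p=1$ in (1), for $\alpha=\frac12$ or $\alpha'=1$ in (2), and for $\alpha=1$ in (3).*

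The proof of Theorem 1.2 has the following steps. It does not use escape probability estimates.

| Input | Output |
|---|---|
| Reverse-flow martingale | Two-sided derivative bounds (Proposition 3.1) |
| Derivative bounds | Hölder bounds and arc length (Lemmas 3.3 and 3.4) |
| Flux of the Green's function | Approximation of the content (Propositions 4.3–4.5) |
| Schilder's theorem and quasi-continuity | Theorem 1.2 |

The reverse-flow martingale and the dyadic argument come from [RS05, JVL11], and were used for small $\kappa$ by Guskov [Gus23]. Here we need a bound with almost no loss, in both directions, up to infinite time. The deterministic form of the argument is due to Friz and Shekhar [FS17], who also studied Hölder and variation norms of chordal finite-energy curves on bounded intervals. Tran and Yuan [TY20] asked about these norms in connection with the support of SLE.

The idea of building natural length from the Green's function and the $d$-th power of the derivative near the tip is due to Lawler and Sheffield [LS11]. Our main new step is a version of this construction whose errors are negligible on the scale $e^{-M/\kappa}$, for every $M$.

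### 1.3 Large deviations for multichordal SLE

Consider multichordal $\mathrm{SLE}_\kappa$ with $n$ chords, distinct endpoints, and a fixed link pattern, as in [PW24] and [AP25, Section 1.3]. Map each chord $\gamma_j$ to $(\mathbb D;1,-1)$ by a fixed uniformizing map, and let $\Theta_j$ be its natural clock there.

**Corollary 1.5.** *For $\alpha\in(0,1)$, the tuples $(\gamma_j,\Theta_j)_{j\le n}$ satisfy an LDP in $\mathcal P_\alpha^n$. The good rate function is the multichordal Loewner energy if the chords are disjoint and every $\Theta_j$ is arc length. It is infinite otherwise.*

We do not treat several curves with a common endpoint.

## 2 Preliminaries

The symbols $\lesssim$ and $\asymp$ hide universal constants, which in particular do not depend on $\kappa$. Other dependence is shown by subscripts. Area measure is denoted by $dA$.

### 2.1 Loewner flows

We handle both cases in the upper half-plane $\mathbb H$, using the following notation.

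| | $a$ | $\Phi(z)$ | $V(z)$ | $J$ | $\xi(x)$ | $\eta(y)$ | $\chi(y)$ |
|---|---|---|---|---|---|---|---|
| chordal | $0$ | $\frac{2i-z}{2i+z}$ | $2/z$ | $\mathbb R$ | $x$ | $y$ | $1$ |
| radial | $1$ | $e^{iz}$ | $\cot\frac z2$ | $(-\pi,\pi]$ | $2\sin\frac x2$ | $2\sinh\frac y2$ | $\cosh\frac y2$ |

The Loewner equation is $\partial_tg_t=V(g_t-W_t)$ with $g_0(z)=z$. In the radial case this is the lift of the usual equation. Put
$$f_t(z)=g_t^{-1}(z+W_t),\qquad F_t=\Phi\circ f_t,\qquad \widetilde F_t=\Phi\circ g_t^{-1}.$$
Then $\gamma(t)=\lim_{y\to0}F_t(iy)$, and
$$\partial_t\widetilde F_t(z)=-V(z-W_t)\,\widetilde F_t'(z).\tag{2.1}$$
By Grönwall's inequality, $F_t(z)$ and $F_t'(z)$ depend continuously on $W\in\mathcal W$, locally uniformly in $(t,z)$.

For $z=x+iy\in\mathbb H$, define
$$\rho^2=\xi^2+\eta^2,\qquad Q=\frac{\rho^2}{\eta^2}\ge1,\qquad \tau=\frac\eta\chi,\qquad b=\operatorname{Re}V,\qquad k=\frac{4\xi^2\chi^2}{\rho^4}.$$
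In both cases $V=2(\xi\xi'-i\eta\chi)/\rho^2$, $\eta'=\chi$, $\chi^2=1+a\eta^2/4$, and $(\xi')^2=1-a\xi^2/4$. Direct computation gives
$$b=\partial_x\log Q,\qquad \operatorname{Im}V=-\frac2{\tau Q},\qquad \partial_xb=\operatorname{Re}V'=\frac2{\rho^2}-k,\qquad k-b^2=a\Big(1-\frac1Q\Big).\tag{2.2}$$
With $\mathcal D=(\operatorname{Re}V)\partial_x+(\operatorname{Im}V)\partial_y$, we also have
$$\mathcal D\log\tau=-\frac2{\rho^2},\qquad \mathcal D\log\chi^2=-\frac aQ,\qquad \mathcal D\log Q=b^2+k.\tag{2.3}$$
Moreover, $|V|\le2/\tau$ and $|V'|\le2/\tau^2$.

Let $v=\vartheta'=e^{-at}/(w(1+w)^2)$. This function is decreasing, and $v(t)\lesssim t^{-1/2}(1+t)^{-1}$. Write $\Delta=\Delta(s,t)=\vartheta(t)-\vartheta(s)\le2$. If $0<t-s\le1$, then
$$\Delta\lesssim\sqrt{t-s},\qquad \Delta\lesssim v(t+1)\lesssim(1+t)^{-3/2}.\tag{2.4}$$
Cut an arbitrary interval $[s,t]$ at the integers, and let $\Delta_n$ be the increments of $\vartheta$ over the pieces. By (2.4), $\sum_n\Delta_n^{3/4}\lesssim1$. Hölder's inequality therefore gives
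$$\sum_n\Delta_n^{1-\delta}\lesssim\Delta^{1-4\delta},\qquad \sum_n\Delta_n^{1+\delta}\gtrsim\Delta^{1+4\delta},\qquad 0\le\delta\le\tfrac14.\tag{2.5}$$

### 2.2 Distortion estimates

Let $\Upsilon_t(p)$ be half the conformal radius of $\mathbb D\setminus\gamma[0,t]$ at $p$. Then $\Upsilon_t(F_t(z))=\eta\chi\,|F_t'(z)|$.

**Lemma 2.1.** *Let $0<y\le1$ and $x,x'\in\mathbb R$.*

1. *At $x+iy$, we have $y|F_t'|\le\frac12$, $\big|\partial_x\log|F_t'|\big|\le2/y$, and $\big|\partial_y\log|F_t'|\big|\lesssim1/y$.*
2. *$|F_t'(x+iy)|\le(1+|x-x'|/y)^4\,|F_t'(x'+iy)|$.*
3. *If $|t-s|\le y^2$, then $|\widetilde F_t'(x+iy)|\asymp|\widetilde F_s'(x+iy)|$.*

*Proof.* Schwarz's lemma gives $\Upsilon_t\le\frac12$. By Koebe's distortion theorem [Pom92, Chapter 1], the logarithm of the conformal radius is $2$-Lipschitz for the hyperbolic metric. Since $F_t$ contracts hyperbolic distances, $\log\Upsilon_t\circ F_t$ is $2$-Lipschitz for $|dz|/y$. This proves (1). It also proves (2), because the hyperbolic distance from $x+iy$ to $x'+iy$ is at most $2\log(1+|x-x'|/y)$. Finally, (2.1) and (1) give $\big|\partial_t\log|\widetilde F_t'|\big|\lesssim y^{-2}$, which proves (3). ∎

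### 2.3 Schramm–Loewner evolutions and Minkowski content

**Lemma B.**

1. *For $\kappa\le4$, chordal and radial $\mathrm{SLE}_\kappa$ lie in $\mathfrak X$ almost surely, and the chordal curve avoids $0$* [RS05, Law13].
2. *Let $\kappa\le4$, and stop both curves when they come within a fixed distance of $\{0,-1\}$. As unparameterized curves, the radial one is then absolutely continuous with respect to the chordal one* [Law13, Section 3].
3. *If $I(W)<\infty$, then $W$ generates a simple curve $\gamma[0,\infty)$ that meets $\partial\mathbb D$ only at time $0$* [FS17, Wan19, AHP24].

Put $q=4/\kappa-\frac12$, so that $2-d=\kappa q/4$. Let $S_t(p)=\sin\arg\psi(p)$, where $\psi$ maps $\mathbb D\setminus\gamma[0,t]$ conformally onto $\mathbb H$, sending $\gamma(t)$ to $0$ and $-1$ to $\infty$.

**Lemma C** ([LR15, Theorem 1.1, the discussion following it, and Theorem 2.3]). *For chordal $\mathrm{SLE}_\kappa$ in $\mathbb D$ with $\kappa\le4$, the content $\Theta_t$ exists almost surely for all $t$. It is continuous, strictly increasing, and additive over subarcs. There is a constant $c_\kappa>0$ such that*
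$$\mathbb P[\operatorname{dist}(0,\gamma)\le\delta]\sim2c_\kappa(2\delta)^{2-d}\qquad\text{as }\delta\to0,$$
*and $\Theta_t+\Psi_t$ is a martingale, where $\Psi_t=c_\kappa\int_{\mathbb D\setminus\gamma[0,t]}\Upsilon_t^{d-2}S_t^{2q}\,dA$.*

By Lemma B(2), the content exists for radial SLE too. The constant $c_\kappa$ is not explicit in [LR15]. We find its asymptotics in Appendix A.

**Lemma 2.2.** *As $\kappa\to0+$, we have $c_\kappa\sim\sqrt{q/\pi}$.*

## 3 Exponential tightness in Hölder norms

For $R\ge2$ and $\varepsilon\in[0,\frac1{100}]$, set
$$m(t,y)=y\,v(t+y^2),\qquad \Lambda(t,y)=R\Big(\frac{1+t}y\Big)^\varepsilon .$$
Let $E(R,\varepsilon)$ be the set of $W\in\mathcal W$ such that, for all $t\ge0$ and $0<y\le1$,
$$\frac1{\Lambda(t,y)}\le\frac{|F_t'(iy)|}{m(t,y)}\le\Lambda(t,y),\qquad \max_{(t-y^2)^+\le s\le t}|W_t-W_s|\le\Lambda(t,y)\,y.\tag{3.1}$$

**Proposition 3.1.** *There is a universal $R_0$ such that, for $\varepsilon>0$, $\kappa\le\varepsilon/16$, and $R\ge R_0$,*
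$$\mathbb P[\sqrt\kappa B\notin E(R,\varepsilon)]\lesssim R^{-1/(4\kappa)}.$$
*Moreover, each level set $\{I\le M\}$ is contained in $E(R,0)$ for some $R=R(M)$.*

### 3.1 The reverse flow

Fix $t\ge0$ and $y\in(0,1]$. For $s\in[0,t]$, let $U_s=W_{t-s}-W_t$ and $Z_s=g_{t-s}(f_t(iy))-W_{t-s}$. Then
$$dZ_s=-V(Z_s)\,ds-dU_s,\qquad Z_0=iy,\qquad Z_t=f_t(iy).$$
The derivative with respect to the starting point is $Z_s'=\exp(-\int_0^sV'(Z_u)\,du)$, and $Z_t'=f_t'(iy)$. We write $\tau_s,\eta_s,Q_s,\dots$ for the values at $Z_s$. By (2.2) and (2.3),
$$A_s:=|Z_s'|\,\frac{\tau_s}{\tau_0}=\exp\int_0^sk_u\,du\ \ge1.$$
Put $\Gamma(t,y)=\max_{s\le t}A_sQ_s$.

**Lemma 3.2.** *Let $L\ge1$.*

1. *If $\Gamma(t,y)\le L$, then for $s\le t$,*
$$\tau_s\gtrsim L^{-1/2}w(s+y^2),\qquad |Z_s'|\lesssim\frac{L^{3/2}y}{w(s+y^2)},\qquad L^{-1}\lesssim\frac{|F_t'(iy)|}{m(t,y)}\lesssim L^{5/2}.$$
2. *If $W=\sqrt\kappa B$, then $\mathbb P[\Gamma(t,y)>L]\lesssim L^{-2/\kappa}(1+t)/y$.*
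3. *If $I(W)\le M$, then $\Gamma(t,y)\le e^{M/2}$.*

*Proof.* (1) We have $\frac d{ds}\eta_s^2=4\chi_s^2/Q_s$, which lies between $4/L$ and $4+a\eta_s^2$. In the radial case, $\tau\asymp\min(\eta,1)$. So in both cases
$$L^{-1/2}w(s+y^2)\lesssim\tau_s\lesssim w(s+y^2),$$
and the upper bound holds without any assumption on $\Gamma$. Since $|Z_s'|=A_s\tau_0/\tau_s$ and $\tau_0\asymp y$, we get
$$1\lesssim |Z_s'|\,w(s+y^2)/y\lesssim L^{3/2}.$$

It remains to estimate $|\Phi'(Z_t)|$. In the chordal case, it equals $4|2i+Z_t|^{-2}$, and $2+\eta_t\le|2i+Z_t|\le2+\sqrt L\,\eta_t$. Hence $L^{-1}\lesssim|\Phi'(Z_t)|(1+w(t+y^2))^2\lesssim L$.

In the radial case, $|\Phi'(Z_t)|\asymp\chi_t^{-2}$. By (2.2) and (2.3), $\frac d{ds}\log\chi_s^2=1/Q_s\in[1-k_s,1]$. Hence $e^{-t}\lesssim|\Phi'(Z_t)|\lesssim Le^{-t}$. Multiplying by the bounds for $|Z_t'|$ proves (1).

(2) Here $U$ is a Brownian motion of variance $\kappa$. Itô's formula gives
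$$d\log(A_sQ_s)=-b_s^2\,ds-b_s\,dU_s+\tfrac\kappa2\operatorname{Re}V'(Z_s)\,ds.\tag{3.2}$$
Therefore $|Z_s'|(A_sQ_s)^{2/\kappa}$ is the stochastic exponential of $-\frac2\kappa\int b\,dU$. This is a positive local martingale started at $1$. Since $|Z_s'|\ge\tau_0/\tau_s\gtrsim y/(1+t)$, the maximal inequality proves (2).

(3) Now (3.2) holds without its last term, and $-b^2-b\dot U\le\dot U^2/4$. Integrate. ∎

### 3.2 Proof of Proposition 3.1

The last assertion follows from Lemma 3.2(1) and (3), together with $|W_t-W_s|\le\sqrt{2M|t-s|}$.

For the first assertion, use the grid $y_n=2^{-n}$, $t_{n,j}=j4^{-n}$, with $n,j\ge0$. Put $L=L_{n,j}=\Lambda(t_{n,j},y_n)^{1/8}$. Call $(n,j)$ *bad* if $\Gamma(t_{n,j},y_n)>L$, or if $W$ moves more than $Ly_n$ away from $W_{t_{n,j}}$ during $[t_{n,j},t_{n,j+1}]$.

The second event has probability $\lesssim e^{-L^2/(2\kappa)}\le L^{-2/\kappa}$. By Lemma 3.2(2) and $\kappa\le\varepsilon/16$,
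$$\mathbb P[(n,j)\text{ is bad}]\lesssim R^{-1/(4\kappa)}\Big(\frac{1+t_{n,j}}{y_n}\Big)^{-3}.$$
The sum over all $n,j$ is $\lesssim R^{-1/(4\kappa)}$.

Suppose that no pair is bad. Given $(t,y)$, choose $n,j$ with $y_n/2<y\le y_n$ and $t_{n,j}\le t<t_{n,j+1}$. By Lemma 2.1(1) and (3),
$$|F_t'(iy)|\asymp|\widetilde F_t'(W_t+iy_n)|\asymp|\widetilde F'_{t_{n,j}}(W_t+iy_n)|.$$
By Lemma 2.1(2), this is within a factor $O(L^4)$ of $|F'_{t_{n,j}}(iy_n)|$. By Lemma 3.2(1), the latter is within a factor $O(L^{5/2})$ of $m(t_{n,j},y_n)\asymp m(t,y)$.

Also, $[(t-y^2)^+,t]$ meets at most two grid intervals, so the oscillation of $W$ on it is $O(Ly)$. Since $L\le\Lambda(t,y)^{1/8}$, both parts of (3.1) hold once $R\ge R_0$. ∎

### 3.3 Hölder continuity of the curve

**Lemma 3.3.** *Let $W\in E(R,\varepsilon)$. Then, for all $0<y\le1$ and $0\le s<t<\infty$,*
$$|\gamma(t)-F_t(iy)|\lesssim Ry^{7/8},\qquad |\gamma(t)-\gamma(s)|\lesssim R^6\Delta(s,t)^{1-48\varepsilon}.$$
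*The curve converges to its target as $t\to\infty$.*

*Proof.* We have $m(t,u)\lesssim m(t,y)$ for $u\le y\le1$. Integrating (3.1) along the imaginary axis gives
$$|\gamma(t)-F_t(iy)|\lesssim\Lambda(t,y)\,y\,m(t,y)\lesssim Ry^{7/8}.\tag{3.3}$$

Suppose $t-s=y^2\le1$, and write $\Lambda=\Lambda(t,y)$. By (2.1), Lemma 2.1, and (3.1),
$$|F_t(iy)-F_s(iy)|\le|\widetilde F_t(W_t+iy)-\widetilde F_t(W_s+iy)|+\int_s^t|\partial_u\widetilde F_u(W_s+iy)|\,du\lesssim\Lambda^6\,y\,m(t,y).$$
Both $y\,m(s,y)$ and $y\,m(t,y)$ are at most $y^2v(t)\le\Delta$. With (3.3), this gives $|\gamma(t)-\gamma(s)|\lesssim\Lambda^6\Delta$. By (2.4), $(1+t)/y\lesssim\Delta^{-2}$, so the bound is $\lesssim R^6\Delta^{1-12\varepsilon}$. The general case follows from (2.5).

In particular, $\gamma(\infty)$ exists. It is the target, because a curve of infinite capacity accumulates there. ∎

### 3.4 Arc length of finite-energy curves

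For $0<r\le1$, define a continuous functional on $\mathcal W$ by
$$\ell_t^r(W)=\frac2{\eta(r)}\int_0^t|F_s'(ir)|\,ds.$$

**Lemma 3.4.** *Let $M,T<\infty$. As $r\to0$, $\ell_t^r(W)$ converges to $\ell_t:=\operatorname{length}(\gamma[0,t])$, uniformly over $t\le T$ and $I(W)\le M$. Moreover, $\ell_t-\ell_s\asymp_M\Delta(s,t)$ for all $s<t$.*

*Proof.* Put $u_y(t)=-V(iy)F_t'(iy)$. By Proposition 3.1, $|u_y(t)|\asymp_Mv(t+y^2)$. Hence
$$\|u_y\|_{L^2(0,T)}\lesssim_{M,T}\sqrt{\log(2/y)}.$$
Differentiating $\log V(Z_s)$ along the reverse flow gives
$$u_y(t)=-\Phi'(Z_t)V(Z_t)\exp\int_0^t\frac{V'}V(Z_s)\,\dot U_s\,ds.$$
Here $V'/V$ equals $-1/z$ or $-1/\sin z$. Thus $|V'/V|\lesssim1/\tau$ and $|(V'/V)'|\lesssim1/\tau^2$. Also $|\Phi''/\Phi'|\le1$ and $\partial_yZ_s=iZ_s'$. By Lemma 3.2(1) and (3),
$$|\partial_y\log u_y(t)|\lesssim_{M,T}\frac y{t+y^2}+\int_0^t\frac{y\,|\dot W_{t-s}|}{(s+y^2)^{3/2}}\,ds.$$
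By Young's inequality, the right side has $L^2(0,T)$ norm at most $1+2\sqrt{2M}$. The Cauchy–Schwarz inequality now gives
$$\|\partial_yu_y\|_{L^1(0,T)}\lesssim_{M,T}\sqrt{\log(2/y)}.$$
This is integrable in $y$. So $u_y$ converges in $L^1(0,T)$ to some $u_0$, uniformly over the level set.

By (2.1), $\frac d{dt}F_t(iy)=u_y(t)+F_t'(iy)\dot W_t$. The last term has $L^1(0,T)$ norm $\lesssim_{M,T}y\sqrt{\log(2/y)}$. Therefore $\gamma(t)=1+\int_0^tu_0$, and $\ell_t=\int_0^t|u_0|$.

Since $\ell^r_t=\chi(r)^{-1}\int_0^t|u_r|$, the convergence follows. The last claim follows from $|u_r(t)|\asymp_Mv(t+r^2)$. ∎

## 4 Approximation of the Minkowski content

In this section $\varepsilon>0$ is fixed and $W=\sqrt\kappa B$. We assume that $\kappa\le\varepsilon/16$, and that $\kappa$ is small enough for Lemma 2.2 to give $c_\kappa\asymp\sqrt q$. In particular, $q\ge6$.

### 4.1 Flux of the Green's function

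For $p=\Phi(z)$, now let $Z_t(p)=g_t(z)-W_t$ denote the forward flow. Its height $Y_t(p)=\operatorname{Im}Z_t(p)$ is strictly decreasing. Define
$$G=c_\kappa(\eta\chi)^{d-2}Q^{-q},\qquad N_t(p)=c_\kappa\Upsilon_t(p)^{d-2}Q(Z_t(p))^{-q}.$$
Under the substitution $p=F_t(z)$, we have $N_t(p)\,dA(p)=|F_t'(z)|^dG(z)\,dA(z)$. In the chordal case, $N_t$ is the integrand in Lemma C.

From (2.2) and (2.3),
$$d\log\Upsilon_t=\Big(k-\frac4{\rho^2}-\frac aQ\Big)dt=-\frac{4\,dt}{\tau^2Q^2},\qquad d\log Q=\Big(b^2+k+\frac\kappa2\Big(\frac2{\rho^2}-k\Big)\Big)dt-b\,dW_t.\tag{4.1}$$
Using $2-d=\kappa q/4$ and $k-b^2=a(1-1/Q)$, Itô's formula gives
$$dN_t=qb\,N_t\,dW_t+aq\Big(\frac\kappa4-1+\frac1Q\Big)N_t\,dt.\tag{4.2}$$

For $0<r\le1$, let $\sigma_r(p)=\inf\{t:Y_t(p)\le r\}$. Our approximation to the content is the mass that has crossed height $r$:
$$\Theta_t^r=\int_{\mathbb D}N_{\sigma_r}\mathbf 1\{0<\sigma_r\le t\}\,dA=\int_0^tD_s^r\,ds,\qquad D_s^r=\int_J\big(|F_s'|^d\,G\,|\operatorname{Im}V|\big)(x+ir)\,dx.\tag{4.3}$$
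For the second equality, substitute $p=\widetilde F_s(x+ir)$. This is a $C^1$ bijection onto $\{0<\sigma_r\le t\}$, with $x$ taken modulo $2\pi$ in the radial case. By (2.1), its Jacobian is $|\widetilde F_s'|^2|\operatorname{Im}V|$. Note that (4.3) is defined for every $W\in\mathcal W$, without stochastic integration.

With integrals taken over the strip $J\times(r/2,r]$, put
$$\Psi_t^r=\int|F_t'|^dG\,dA,\qquad H_t^r=\int qb\,|F_t'|^dG\,dA,\qquad B_t^r=\int aq\Big(\frac\kappa4-1+\frac1Q\Big)|F_t'|^dG\,dA.$$

**Lemma 4.1.** *Let $\Pi_t^r=(r|F_t'(ir)|)^d$. For every $W\in\mathcal W$,*
$$\Psi_t^r+|B_t^r|+r|H_t^r|\lesssim\Pi_t^r,\qquad D_t^r\asymp r^{-2}\,\Pi_t^r.$$
*For fixed $r$ and $t$, we have $\sup_{W\in\mathcal W}|\Theta_t^r-\ell_t^r(W)|\to0$ as $\kappa\to0+$.*

*Proof.* For $y\le1$, let $\nu_y(du)=y^{2-d}G(yu+iy)\,du$ on $\{u:yu\in J\}$. On this set, $1+u^2/4\le Q\le1+u^2$. Substitute $u=s/\sqrt q$, and use $(1+s^2/(4q))^{-q}\le(1+s^2/24)^{-6}$. This gives
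$$\int(1+qu^2)(1+|u|)^8\,\nu_y(du)\lesssim1,\qquad \nu_y([-1,1])\gtrsim1.\tag{4.4}$$
We also have $q\kappa/4\le1$ and $q(1-1/Q)\le qu^2$. So (4.4) and Lemma 2.1 give the bounds on $\Psi^r$, $B^r$, and $D^r$.

For $H^r$, a bound by absolute values would lose a factor $\sqrt q$, which we cannot afford. Instead, use $qbG=-\partial_xG$ and integrate by parts. The boundary terms vanish, by periodicity or by decay. Hence, by Lemma 2.1(1),
$$|H_t^r|=\Big|\int G\,\partial_x|F_t'|^d\,dA\Big|\lesssim\Psi_t^r/r.$$

For the last assertion, write
$$D_t^r=r^{d-1}\int|F_t'(ru+ir)|^d\,\frac2{\tau(r)Q}\,\nu_r(du).$$
By Lemma 2.2 and the same substitution, $\nu_r$ converges weakly to $\chi(r)^{-1}\delta_0$ as $\kappa\to0+$. By (4.4), the part $|u|>\delta$ contributes $o(1)$ for each $\delta>0$. Lemma 2.1 bounds $|F_t'(ir)|$ and controls the ratio $|F_t'(ru+ir)/F_t'(ir)|$, independently of $t$ and $W$. Since $d\to1$ and $\tau\chi=\eta$, we get $D_t^r\to2|F_t'(ir)|/\eta(r)$, uniformly in $t$ and $W$. ∎

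**Lemma 4.2.** *Almost surely, for all $t\ge0$,*
$$\Theta_t^{r/2}-\Theta_t^r=\Psi_0^r-\Psi_t^r+\int_0^tH_s^r\,dW_s+\int_0^tB_s^r\,ds.$$

*Proof.* For each $p$,
$$N_{t\wedge\sigma_{r/2}}-N_{t\wedge\sigma_r}=\int_0^t\mathbf 1\{r/2<Y_s\le r\}\,dN_s.$$
Integrate over $p\in\mathbb D$. The left side becomes $\Theta^{r/2}_t-\Theta_t^r+\Psi_t^r-\Psi_0^r$.

On the right side, we may interchange the integrals. Indeed, while $Y_s>r/2$, the coefficient $b$ is bounded, and (4.1) gives $\Upsilon_s\ge e^{-Cs/r^2}\Upsilon_0$. The integrands in (4.2) are therefore bounded on $[0,t]$ by a deterministic multiple of $\Upsilon_0^{d-2}$. This function is integrable because $d>1$, so the stochastic Fubini theorem applies. Both sides of the resulting identity are continuous in $t$. ∎

### 4.2 Exponentially good approximation

From now on, $r$ ranges over the numbers $2^{-n}$, $n\ge0$. Let $E^*(R,\varepsilon)$ be the event that $W\in E(R,\varepsilon)$ and
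$$\sup_t\Big|\int_0^tH_s^r\,dW_s\Big|\le R^2r^{1/2}\qquad\text{for all such }r.$$

**Proposition 4.3.** *After increasing $R_0$, we have $\mathbb P[E^*(R,\varepsilon)^c]\lesssim R^{-1/(4\kappa)}$ for $R\ge R_0$. Almost surely, $\Theta^r$ converges uniformly on $[0,\infty)$ to a continuous nondecreasing process $\Theta^*$. On $E^*(R,\varepsilon)$,*
$$\sup_t|\Theta_t^*-\Theta_t^r|\lesssim R^2r^{1/2}.\tag{4.5}$$

*Proof.* Since $r|F_t'(ir)|\le1$ and $d>1$, on $E(R,\varepsilon)$ we have
$$\Pi_t^r\le r|F_t'(ir)|\lesssim R\,(1+t)^{-7/8}\min\{r^{7/8},\,r^{13/8}t^{-3/8}\}.\tag{4.6}$$
By Lemma 4.1,
$$\sup_t\Psi_t^r+\int_0^\infty|B_s^r|\,ds\lesssim Rr^{7/8},\qquad \int_0^\infty(H_s^r)^2\,ds\lesssim R^2r^{5/4}.$$
A continuous local martingale $X$ with $X_0=0$ satisfies
$$\mathbb P\big[\sup|X|\ge x,\ \langle X\rangle_\infty\le h\big]\le2e^{-x^2/(2h)}.$$
As $\langle W\rangle_t=\kappa t$, it follows that, for a universal $c>0$,
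$$\mathbb P[E(R,\varepsilon)\setminus E^*(R,\varepsilon)]\le\sum_{n\ge0}2\exp\big(-cR^22^{n/4}/\kappa\big).$$
Together with Proposition 3.1, this proves the probability bound.

On $E^*(R,\varepsilon)$, Lemma 4.2 gives $\sup_t|\Theta^{r/2}_t-\Theta^r_t|\lesssim R^2r^{1/2}$. Summing over scales proves convergence and (4.5). Letting $R\to\infty$ shows that the convergence is almost sure. ∎

### 4.3 Identification of the limit

**Proposition 4.4.** *In both cases, $\Theta^*=\Theta$ almost surely.*

*Proof.* In the first three steps, $\gamma$ is chordal SLE. Unmarked symbols refer to the chordal flow. The same curve also has a radial Loewner flow, by Lemma B(1), and we mark its quantities with hats.

**Step 1: the limit does not depend on the stopping rule.** Let $\varsigma_r(p)$ be either $\sigma_r(p)$, or the first chordal time at which the radial height of $p$ is at most $r$. For a fixed $T<\infty$, put
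$$X_T^r=\int N_{\varsigma_r}\mathbf 1\{0<\varsigma_r\le T\}\,dA.$$
Integrating (4.2), with $a=0$, gives
$$\int N_0\mathbf 1\{\varsigma_r=0\}\,dA+X_T^r+\int N_T\mathbf 1\{\varsigma_r>T\}\,dA=\Psi_0+\int_0^T\Big(\int qbN_s\mathbf 1\{\varsigma_r>s\}\,dA\Big)dW_s.\tag{4.7}$$
For the first rule, the interchange of integrals is justified as in Lemma 4.2. For the second rule, the points of radial height at least $r$, together with $0$, form the image of the disk $\{|\zeta|\le e^{-r}\}$ under the inverse radial Loewner map. The supremum of $|b|N_s$ over this compact set is a continuous adapted process. So the interchange is justified by localization.

We claim that, almost surely,
$$\int_0^T\Big(\int|b|N_s\,dA\Big)^2ds<\infty.$$
On $E(R,\varepsilon)$, the points with $Y_s\le1$ contribute at most a constant times $\sum_n2^n\Psi_s^{2^{-n}}\lesssim Rs^{-3/8}$ to the inner integral, by (4.6). The points with $Y_s>1$ contribute a bounded amount, since there $|b|\le2$ and $\Upsilon_s\ge e^{-4s}\Upsilon_0$. Letting $R\to\infty$ proves the claim.

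For $p\notin\gamma[0,s]$, we have $\varsigma_r(p)>s$ for all small $r$. Dominated convergence in (4.7) therefore shows that, for both rules,
$$X_T^r\longrightarrow\Psi_0-\Psi_T+\int_0^T\Big(\int qbN_s\,dA\Big)dW_s\qquad\text{in probability}.\tag{4.8}$$

**Step 2: the chordal case.** For the first rule, $X_T^r=\Theta_T^r\to\Theta_T^*$. By (4.8), $\Theta^*+\Psi$ is a modification of a continuous local martingale. The same holds for $\Theta+\Psi$, by Lemma C and because the filtration is Brownian. So $\Theta-\Theta^*$ is a continuous local martingale of finite variation started at $0$. It vanishes identically. In particular, the limit in (4.8) is $\Theta_T$.

**Step 3: comparison with the radial flux.** Use the second rule, and let $t$ be the radial capacity of $\gamma[0,T]$. For radial times $s\le t$, let $x_s\in(0,2\pi)$ be the point with $\widehat F_s(x_s)=-1$. It stays in a compact subset of $(0,2\pi)$.

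Write $\widehat\rho(z)=|2\sin(z/2)|$. A Möbius map from $\mathbb D$ to $\mathbb H$ shows that, at the point $\widehat F_s(z)$,
$$S=\widehat Q(z)^{-1/2}\,\frac{\widehat\chi(\operatorname{Im}z)\,\widehat\rho(x_s)}{\widehat\rho(z-x_s)}.\tag{4.9}$$
By the substitution used in (4.3), $X_T^r$ is given by the same double integral as $\widehat\Theta_t^r$, with $\widehat Q^{-q}$ replaced by $S^{2q}$. We compare the two integrals pathwise, for fixed $\kappa$.

On $|x|\le\delta$, the ratio of the integrands tends to $1$ uniformly as $\delta,r\to0$, by (4.9).

On $\delta<|x|\le\pi$, we have $|\operatorname{Im}\widehat V|=O(r)$ and $(\widehat\eta\widehat\chi)^{d-2}=O(r^{d-2})$. The remaining factors $|\widehat F_s'|^d\widehat Q^{-q}$ and $|\widehat F_s'|^dS^{2q}$ are bounded. To see this, note that $|\widehat F_s'|\le1/r$ and $\widehat Q^{-1}=O(r^2)$. Outside a fixed neighborhood of $x_s$ (modulo $2\pi$), we also have $S=O(r)$. Near $x_s$, we have $S\le1$, and $\widehat F_s'$ is bounded uniformly in $s\le t$ by Schwarz reflection. So this region contributes $O(r^{d-1})\to0$ to both integrals.

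It follows that $\widehat\Theta_t^r\to\Theta_T$ in probability.

**Step 4: the radial case.** Choose a deterministic subsequence of scales along which the last convergence holds almost surely for all rational $T$. By monotonicity and continuity, it then holds for all $T$. Thus the radial flux of every initial segment converges to the content of that segment.

This is a pathwise property of the curve. By Lemma B(2), it holds for radial SLE up to each of the stopping times considered there. These times increase to infinity, by Lemma B(1). Since the flux also converges to $\Theta^*$, the proof is complete. ∎

### 4.4 Regularity of the natural clock

For $K\ge1$ and $\beta\in(0,1)$, let $\mathcal K(K,\beta)$ be the set of pairs $(\gamma,\Theta)$, with $\gamma\in\mathfrak X$, such that for all $0\le s<t\le\infty$,
$$|\gamma(t)-\gamma(s)|\le K\Delta^\beta,\qquad K^{-1}\Delta^{1/\beta}\le\Theta_t-\Theta_s\le K\Delta^\beta.$$

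**Proposition 4.5.** *Let $\beta=1-60\varepsilon$. There is $K=K(R)$, independent of $\kappa$, such that $(\gamma^\kappa,\Theta^\kappa)\in\mathcal K(K,\beta)$ almost surely on $E^*(R,\varepsilon)$.*

*Proof.* The bound on the curve is Lemma 3.3. For the clock, first let $0<t-s\le1$. Take $\theta\in(0,\frac1{32}]$, to be fixed below, and a dyadic $r\in(\theta\Delta^4/2,\theta\Delta^4]$.

For $u\in[s,t]$, Lemma 4.1 and (3.1) show that $D_u^r$ is within a factor $O(\Lambda(t,r)^2)$ of
$$v(u+r^2)\,\big(r^2v(u+r^2)\big)^{d-1}.$$
By (2.4), $\Lambda(t,r)\lesssim R(\theta\Delta^5)^{-\varepsilon}$ and $\theta^2\Delta^9\lesssim r^2v(u+r^2)\lesssim1$. Also $2(d-1)\le\varepsilon$. Since $\vartheta$ is concave and $\vartheta(r^2)\le2r\le\Delta/2$, we have
$$\Delta/2\le\int_s^tv(u+r^2)\,du\le\Delta.$$
Combining these estimates gives
$$R^{-2}\theta^{3\varepsilon}\Delta^{1+15\varepsilon}\lesssim\Theta_t^r-\Theta_s^r\lesssim R^2\theta^{-2\varepsilon}\Delta^{1-10\varepsilon}.$$

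By (4.5) and Proposition 4.4, replacing $\Theta^r$ with $\Theta$ changes the increment by $O(R^2\theta^{1/2}\Delta^2)$. Fix $\theta=\theta(R)$ so small that this is at most half the lower bound. Then
$$\Delta^{1+15\varepsilon}\lesssim_R\Theta_t-\Theta_s\lesssim_R\Delta^{1-15\varepsilon}.$$
For general $s<t$, (2.5) gives the same bounds with exponents $1\pm60\varepsilon$. Finally, $1+60\varepsilon\le1/\beta$. ∎

## 5 Large deviations of SLEs

We transfer Schilder's theorem by a form of Azencott's quasi-continuity method [Aze80]. The short proof is in Appendix B.

**Lemma 5.1.** *Let $W^\kappa$ satisfy an LDP in a metric space with good rate function $I$. Let $X^\kappa$ be random elements of another metric space, defined jointly with $W^\kappa$. Let $\mathcal S$ map $\{I<\infty\}$ injectively into that space. Suppose that:*

- *(a) $\mathcal S$ is continuous on each level set of $I$;*
- *(b) whenever $I(\lambda)<\infty$, $\delta>0$, and $M<\infty$, there is an open set $U\ni\lambda$ such that*
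$$\limsup_{\kappa\to0+}\kappa\log\mathbb P[W^\kappa\in U,\ \operatorname{dist}(X^\kappa,\mathcal S(\lambda))>\delta]\le-M.$$

*Then $X^\kappa$ satisfies an LDP with good rate function equal to $I\circ\mathcal S^{-1}$ on the image of $\mathcal S$, and to $\infty$ elsewhere.*

### 5.1 Single-curve SLE variants

*Proof of Theorem 1.2.* Choose $\varepsilon>0$ so that $\beta=1-60\varepsilon$ satisfies $\beta^2>\alpha$. We first record a deterministic fact about $\mathcal K=\mathcal K(K,\beta)$.

> $(\ast)$ For every $\delta>0$, there are $\delta'>0$ and finite times $t_1,\dots,t_n$ with this property: two pairs in $\mathcal K$ whose curves and clocks are $\delta'$-close at these times are $\delta$-close in $\operatorname{dist}_\alpha$.

Indeed, by equicontinuity with respect to $\vartheta$, closeness on a fine enough grid gives uniform closeness of the curves and of the clocks. The lower bound on the increments of $\Theta$ then gives uniform closeness of the functions $u\mapsto\vartheta(\Theta^{-1}(u\wedge\Theta_\infty))$, and hence of the curves $\gamma^\natural$.

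On $\mathcal K$, the quantities $[\gamma]_\beta$, $[\Theta]_\beta$, and $\|\gamma^\natural\|_{\beta^2}$ are bounded. Interpolating between these bounds and the uniform distance proves $(\ast)$.

By Propositions 4.3 and 4.5, for small $\kappa$ the pair $X^\kappa=(\gamma^\kappa,\Theta^\kappa)$ lies almost surely in $\bigcup_K\mathcal K(K,\beta)\subset\mathcal P_\alpha$. By $(\ast)$, it is a Borel random element of $\mathcal P_\alpha$.

For $I(\lambda)<\infty$, let $\mathcal S(\lambda)$ be the curve driven by $\lambda$, together with its arc length. By Lemma B(3), Proposition 3.1, and Lemmas 3.3 and 3.4, $\mathcal S$ maps each level set into some $\mathcal K(K,\beta)$. We check the hypotheses of Lemma 5.1 with $W^\kappa=\sqrt\kappa B$.

*Condition (a).* On a level set, $\gamma(t)$ and $\ell_t$ are uniform limits of the continuous functionals $F_t(ir)$ and $\ell_t^r$. So they are continuous for each $t$, and $(\ast)$ gives (a).

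*Condition (b).* Fix $\lambda$, $\delta$, and $M$. Take $R\ge\max(R_0,e^{4M})$, so that $\mathbb P[E^*(R,\varepsilon)^c]\lesssim e^{-M/\kappa}$. Choose $K$ so that $\mathcal K(K,\beta)$ contains $\mathcal S(\lambda)$, and contains $X^\kappa$ on $E^*(R,\varepsilon)$. Take $\delta'$ and $t_1,\dots,t_n$ from $(\ast)$. We make three further choices, in order.

1. Choose a dyadic $r$ such that, on $E^*(R,\varepsilon)$, both $|\gamma^\kappa(t_j)-F_{t_j}(ir)|$ and $|\Theta^\kappa_{t_j}-\Theta^r_{t_j}|$ are below $\delta'/4$. By Lemma 3.3, (4.5), and Proposition 4.4, this can be done independently of $\kappa$. By Lemmas 3.3 and 3.4, we may also require that $F_{t_j}(ir)$ and $\ell^r_{t_j}$, evaluated at $\lambda$, approximate $\mathcal S(\lambda)$ at $t_j$ to within $\delta'/4$.
2. Choose an open set $U\ni\lambda$ on which each of $F_{t_j}(ir)$ and $\ell_{t_j}^r$ is within $\delta'/4$ of its value at $\lambda$.
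3. By Lemma 4.1, take $\kappa$ so small that $|\Theta_{t_j}^r-\ell_{t_j}^r(W)|<\delta'/4$ for every $W$ and $j$.

On $E^*(R,\varepsilon)\cap\{W^\kappa\in U\}$, the pairs $X^\kappa$ and $\mathcal S(\lambda)$ are then $\delta'$-close at each $t_j$. By $(\ast)$, their distance is at most $\delta$. This proves (b), and Lemmas A and 5.1 give the theorem. ∎

*Proof of Corollary 1.3.* The $1/\alpha$-variation norm of $f$ is at most $2[f]_\alpha$. Moreover, $\Delta(s,t)\lesssim\sqrt{t-s}$ always, and $\Delta(s,t)\lesssim_\delta t-s$ for $s\ge\delta$. So each object in the corollary is a continuous image of $(\gamma,\Theta)\in\mathcal P_\alpha$, for $\alpha$ close enough to $1$. Apply the contraction principle [DZ, Theorem 4.2.1]. ∎

*Proof of Proposition 1.4.* Every subarc of $\gamma^\kappa$ has positive $d$-dimensional content with $d>1$, so it is not rectifiable. Hence $\gamma^\kappa$ has infinite $1$-variation, and no parameterization of a subarc is Lipschitz.

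In the chordal case, $|W_t|\lesssim\operatorname{diam}\gamma[0,t]$ when this diameter is small. The law of the iterated logarithm then gives
$$\limsup_{t\to0}|\gamma^\kappa(t)-1|/\sqrt t=\infty.$$
This passes to the radial case by Lemma B(2), since the two capacities are comparable for small initial segments.

Thus, in each of the endpoint norms, the unit ball around the zero-energy curve has probability zero. This contradicts the lower bound. ∎

### 5.2 Multichordal SLE

We use the following known facts [PW24, AP25].

- For small $\kappa$, the multichordal law has density proportional to $\exp(\frac12c(\kappa)\,m_D)$ on disjoint chords, with respect to independent chordal SLEs. Here $c(\kappa)<0$ is the central charge and $m_D\ge0$ is a Brownian loop term.
- The normalizing constant is at least $e^{-C/\kappa}$. Hence the density is at most $e^{C/\kappa}$.
- The multichordal energy is at least $\sum_jI(\gamma_j)-C$. It is the good rate function for the LDP in the uniform metric [AP25, Theorem 1.4].

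*Proof of Corollary 1.5.* Apply Lemma 5.1, taking for $W^\kappa$ the tuple of curves in the uniform metric. Let $\mathcal S$ attach arc length to each curve.

The level sets of $\mathcal I$ are compact, and forgetting the clock is continuous and injective on them. The inverse map is therefore continuous on each level set of $I$. This gives (a).

For (b), fix a curve $\gamma_*$ of finite energy. The closed sets
$$\mathcal F_u=\big\{(\gamma,\Theta):\ \sup_t|\gamma(t)-\gamma_*(t)|\le u,\ \operatorname{dist}_\alpha((\gamma,\Theta),\mathcal S(\gamma_*))\ge\delta\big\}$$
decrease, as $u\to0$, to a set on which $\mathcal I=\infty$. Since $\mathcal I$ is good, $\inf_{\mathcal F_u}\mathcal I\to\infty$. The upper bound of Theorem 1.2 and a union bound over the chords give (b) for independent curves. Since $M$ is arbitrary, multiplying by a density at most $e^{C/\kappa}$ preserves (b). ∎

## Appendix A. The constant in the Green's function

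*Proof of Lemma 2.2.* Consider chordal SLE in $(\mathbb D;1,-1)$. Let $T_\delta$ be the first time at which $\Upsilon_t(0)=\delta$. Let $\theta_\delta\in(0,\pi)$ be the angle $\arg\psi(0)$ at that time, with $\psi$ as in Section 2.3. The one-point estimate for the conformal radius [LW13, Section 2] states that, as $\delta\to0$,
$$\mathbb P[T_\delta<\infty]\sim c_*(2\delta)^{2-d},\qquad c_*=\frac2{\int_0^\pi\sin^{8/\kappa}\theta\,d\theta}.$$
It is proved by weighting with $N_t(0)$. Under the weighted law, $\theta_\delta$ converges in distribution to the density $\frac12c_*\sin^{8/\kappa}\theta$.

Removing the weight $\sin^{2q}\theta$ leaves $\frac12c_*\sin\theta$, whose total mass is $c_*$. So no mass is lost at the endpoints. Conditionally on $T_\delta<\infty$, the angle $\theta_\delta$ therefore converges in law to the density $\frac12\sin\theta$.

By Laplace's method, $c_*\sim2\sqrt{q/\pi}$. It remains to prove that $2c_\kappa/c_*\to1$.

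Fix a large $L$. By Koebe's theorem, the curve cannot come within distance $\delta$ of $0$ before $T_{L\delta}$. Hence, by Lemma C,
$$\frac{2c_\kappa}{c_*}=L^{2-d}\lim_{\delta\to0}\mathbb P[\operatorname{dist}(0,\gamma)\le\delta\mid T_{L\delta}<\infty].\tag{A.1}$$
At time $T_{L\delta}$, map the slit domain onto $\mathbb D$, fixing $0$ and sending the tip to $1$. Up to reflection, the rest of the curve becomes chordal SLE from $1$ to $e^{2i\theta}$, with $\theta=\theta_{L\delta}$.

The slit domain has conformal radius $2L\delta$. By the growth theorem, the image of the disk of radius $\delta$ lies between two centered disks of deterministic radii
$$r_\pm=\frac{1+O(1/L)}{2L}.$$

Let $\pi_\kappa^-(\theta)$ be the probability that this SLE meets the open disk of radius $r_-$. Let $\pi_\kappa^+(\theta)$ be the probability that it meets the closed disk of radius $r_+$. Coupling the curves by Möbius maps shows that these functions are lower and upper semicontinuous, respectively. The limit in (A.1) thus lies between the two numbers
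$$\frac12\int_0^\pi\pi_\kappa^\pm(\theta)\sin\theta\,d\theta.$$

As $\kappa\to0+$, SLE converges uniformly in probability to the hyperbolic geodesic. This follows from Proposition 3.1, Lemma 3.3, and the continuity of $F_t(iy)$ in $W$, none of which uses Lemma 2.2. The geodesic from $1$ to $e^{2i\theta}$ passes at distance $\tan(|\theta-\frac\pi2|/2)$ from $0$. By dominated convergence, the two integrals tend to
$$\frac{2r_\pm}{1+r_\pm^2}=\frac{1+O(1/L)}L.$$
Since $d\to1$, every limit point of $2c_\kappa/c_*$ equals $1+O(1/L)$. Let $L\to\infty$. ∎

## Appendix B. Quasi-continuity and the transfer of LDPs

*Proof of Lemma 5.1.* Denote the proposed rate function by $\mathcal J$. Its level sets are $\mathcal S(\{I\le M\})$, which are compact by (a).

Let $G$ be open, and let $\mathcal S(\lambda)\in G$. Choose $\delta$ so that the closed $\delta$-ball around $\mathcal S(\lambda)$ lies in $G$. Take $U$ from (b) with $M>I(\lambda)$. Then
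$$\mathbb P[X^\kappa\in G]\ge\mathbb P[W^\kappa\in U]-\mathbb P[W^\kappa\in U,\ \operatorname{dist}(X^\kappa,\mathcal S(\lambda))>\delta].$$
The first term has exponential rate at least $-I(\lambda)$, and the second has rate at most $-M$. This gives the lower bound.

Let $F$ be closed, and let $M<\inf_F\mathcal J$. If $I(\lambda)\le M$, then $\mathcal S(\lambda)$ is at positive distance from $F$. By (b), there is an open set $U_\lambda\ni\lambda$ such that $\mathbb P[W^\kappa\in U_\lambda,\ X^\kappa\in F]$ has rate at most $-M$.

Finitely many of these sets cover the compact set $\{I\le M\}$. The complement of their union is closed, and $I>M$ on it. So the probability that $W^\kappa$ lies in this complement also has rate at most $-M$. A union bound, followed by $M\uparrow\inf_F\mathcal J$, gives the upper bound. ∎

## References

- [AHP24] O. Abuzaid, V. O. Healey, E. Peltola. Large deviations of Dyson Brownian motion on the circle and multiradial $\mathrm{SLE}_{0+}$. Preprint, 2024.
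- [AHP26] O. Abuzaid, V. O. Healey, E. Peltola. Multiradial Schramm–Loewner evolution: infinite-time large deviations and transience. arXiv:2604.13387.
- [AP25] O. Abuzaid, E. Peltola. Large deviations of $\mathrm{SLE}_{0+}$ variants in the capacity parameterization. arXiv:2503.02795.
- [Aze80] R. Azencott. Grandes déviations et applications. *Lecture Notes in Math.* 774, Springer, 1980.
- [CHW26] M. Chen, C. Huang, H. Wu. Multi-time Loewner energy: rate function for large deviation. arXiv:2602.20642.
- [DZ] A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications*. Second edition, Springer, 1998.
- [FS17] P. K. Friz, A. Shekhar. On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. *Probab. Theory Related Fields* 169, 2017.
- [Gus23] V. Guskov. A large deviation principle for the Schramm–Loewner evolution in the uniform topology. *Ann. Fenn. Math.* 48, 2023.
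- [JVL11] F. Johansson Viklund, G. F. Lawler. Optimal Hölder exponent for the SLE path. *Duke Math. J.* 159, 2011.
- [Kru24] E. Krusell. The $\rho$-Loewner energy: large deviations, minimizers, and alternative descriptions. arXiv:2410.08969.
- [Law13] G. F. Lawler. Continuity of radial and two-sided radial SLE at the terminal point. *Contemp. Math.* 590, 2013.
- [LR15] G. F. Lawler, M. A. Rezaei. Minkowski content and natural parameterization for the Schramm–Loewner evolution. *Ann. Probab.* 43, 2015.
- [LS11] G. F. Lawler, S. Sheffield. A natural parametrization for the Schramm–Loewner evolution. *Ann. Probab.* 39, 2011.
- [LV21] G. F. Lawler, F. Viklund. Convergence of loop-erased random walk in the natural parameterization. *Duke Math. J.* 170, 2021.
- [LW13] G. F. Lawler, B. M. Werness. Multi-point Green's functions for SLE and an estimate of Beffara. *Ann. Probab.* 41, 2013.
- [Pom92] Ch. Pommerenke. *Boundary Behaviour of Conformal Maps*. Springer, 1992.
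- [PW24] E. Peltola, Y. Wang. Large deviations of multichordal $\mathrm{SLE}_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. *J. Eur. Math. Soc.* 26, 2024.
- [RS05] S. Rohde, O. Schramm. Basic properties of SLE. *Ann. of Math.* 161, 2005.
- [TY20] H. Tran, Y. Yuan. A support theorem for SLE curves. *Electron. J. Probab.* 25, 2020.
- [Wan19] Y. Wang. The energy of a deterministic Loewner chain: reversibility and interpretation via $\mathrm{SLE}_{0+}$. *J. Eur. Math. Soc.* 21, 2019.
- [Zha26] D. Zhan. Exponential integrability of SLE Minkowski content. arXiv:2611.34878.
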